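\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AB}{\mathcal{A}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\TB}{\mathcal{T}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\VB}{\mathcal{V}}
\newcommand{\WB}{\mathcal{W}}
\newcommand{\form}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\End}{End}

\begin{document}
\centerline{\bf Hyperbolic modules and the orbits of a power map}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Loukaki, a symplectic module for a group of odd order over a
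finite field of odd characteristic is hyperbolic as soon as its restrictions to
the cyclic subgroups are. We give a short proof, in which the orthogonality
relation for Brauer characters is read modulo $2$ along the orbits of a power
map $g\mapsto g^{-r}$. It needs no induction theorem and no information on the
structure of the group.
\end{abstract}

\section{Introduction}

A module $\B$ for a finite group $G$ over a field $\F$ is \emph{symplectic} when
it comes with a $G$-invariant, non-singular, alternating bilinear form
$\form{\cdot}{\cdot}$. A submodule $\SB$, with perpendicular space
$\SB^\perp$, is \emph{isotropic} when $\SB\le\SB^\perp$ and
\emph{self-perpendicular} when $\SB=\SB^\perp$. One calls $\B$
\emph{hyperbolic} if some submodule is self-perpendicular, and
\emph{anisotropic} if $0$ is its only isotropic submodule.

Criteria for hyperbolicity are a standard tool in the theory of monomial
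characters; see Dade \cite{Da} and, for a recent application, Huang and Hua
\cite{HH}. Loukaki \cite{Lo} showed that for groups of odd order it is enough to
test the cyclic subgroups. Her proof analyses a minimal counterexample, using
the solvability of $G$, Dade's theorem on subgroups of prime power index, and
Isaacs' character correspondence over extraspecial groups. Jin and Fan
\cite{JF11} extended the result to characteristic $2$ and reduced the set of
elements to be tested. (We follow the account of \cite{JF11} given in
\cite{JF14}.) The shortest earlier proof that we know is in their later paper.
Say that a self-dual module has \emph{even multiplicities} if each self-dual
simple module occurs an even number of times among its composition factors.
Theorem C of \cite{JF14} reads as follows.

\begin{thm}[Jin--Fan]\label{JF}
A self-dual $\F G$-module has even multiplicities if its restriction to every
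$2$-quasi-elementary subgroup of $G$ does.
\end{thm}

They obtain this from Solomon's induction theorem, carried over to the
Grothendieck group of $\F G$ by the decomposition map. (For Witt groups,
induction arguments of this kind go back to Dress \cite{Dr}.) Loukaki's theorem
then follows from a second result, Corollary 3.8 of \cite{JF11}: for groups of
odd order, a symplectic module over a finite field is hyperbolic exactly when it
has even multiplicities.

Here we assume neither result, and give a direct proof of

\begin{thmA}[Loukaki]
Let $\B$ be a symplectic $\F G$-module, where the field $\F$ is finite of odd
characteristic $p$ and the group $G$ has odd order. If $\B$ is hyperbolic as an
$\F N$-module for each cyclic subgroup $N\le G$, then it is hyperbolic as an
$\F G$-module.
\end{thmA}

The proof rests on one counting argument, Lemma \ref{count}, which is applied
twice. One application takes the place of the induction theorem. The other
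supplies the property of odd order groups that turns even multiplicities into
isotropic submodules. Apart from this we use only linear algebra and three
textbook facts on modular representations, stated in Section 2. No subgroup of
$G$ appears other than the cyclic ones in the hypothesis, and no module is
induced.

Several ideas are borrowed. Lemma \ref{count} is Burnside's pairing of $g$ with
$g^{-1}$, with inversion twisted by a power of the Frobenius map. Divisibility by
$2$ in the orthogonality relation is how the abelian case is settled in
\cite{Lo}, and the elements that survive in our count are those singled out for
cyclic groups by Jin and Fan. Lemma \ref{adj} and the last step of Section 3
reprove the known fact that anisotropic modules of odd order groups are
multiplicity free, which \cite{Lo} takes from Proposition 1.10 and Corollary
2.10 of \cite{Da}. What we contribute is the observation that one orbit count
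yields the whole theorem.

Groups are finite and modules finite-dimensional throughout. We write $q=|\F|$,
and $\E$ for an algebraic closure of $\F$. Powers of $q$ include $q^0=1$.

\section{Symplectic modules}

Write $\widehat{\VB}$ for the dual of a module $\VB$. If $\SB$ is a submodule of
a symplectic module $\B$, the form gives an isomorphism
\begin{equation}\label{dual}
\B/\SB^\perp\cong\widehat{\SB}.
\end{equation}
In particular $\B$ is self-dual. When $\SB$ is isotropic, $\SB^\perp/\SB$
inherits a symplectic form.

Let $G^\circ$ be the set of elements of $G$ of order prime to $p$, and let
$\IBr(G)$ be the set of Brauer characters of the simple $\E G$-modules. The
Brauer character of an $\F G$-module $\VB$ is that of
$\VB^{\E}=\VB\otimes_{\F}\E$. We need the following standard facts.

\begin{enumerate}
\item[(a)] If an $\E G$-module has Brauer character $\phi$, then its dual has
Brauer character $g\mapsto\phi(g^{-1})$, and the module obtained by raising all
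matrix entries to the $q$-th power has Brauer character $g\mapsto\phi(g^q)$.
Thus both operations permute $\IBr(G)$, and the second fixes the Brauer
character of every $\F G$-module.

\item[(b)] (\cite[Chapter 2, especially Theorem 2.13]{Na}.) The set $\IBr(G)$ is
a basis of the class functions on $G^\circ$. Its dual basis $\{\Phi_\chi\}$ for
the non-singular form
\[
[\phi,\psi]=\frac1{|G|}\sum_{g\in G^\circ}\phi(g)\psi(g^{-1})
\]
consists of the projective indecomposable characters, whose values are algebraic
integers. (If $p\nmid|G|$, then $\Phi_\chi=\chi$.)

\item[(c)] (\cite[Theorem 9.21 and Corollary 9.7]{Is}.) If $\UB$ is a simple
$\F G$-module, then $\UB^{\E}$ is a direct sum of pairwise non-isomorphic simple
modules that are Galois conjugate over $\F$. So if one of them has Brauer
character $\chi$, each of them has Brauer character $g\mapsto\chi(g^r)$ for some
power $r$ of $q$. Non-isomorphic simple $\F G$-modules have no constituent in
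common over $\E$. Hence the multiplicity of $\UB$ as a composition factor of an
$\F G$-module is the multiplicity of $\chi$ in its Brauer character.
\end{enumerate}

Call an algebraic integer \emph{even} if it is twice an algebraic integer. For
rational integers this has its usual meaning.

\begin{lem}\label{count}
Let $|G|$ be odd, let $r$ be a power of $q$, and let $\tau$ be the permutation
$g\mapsto g^{-r}$ of $G^\circ$. Suppose that a Brauer character $\phi$ and some
$\chi\in\IBr(G)$ are both constant on the orbits of $\tau$, and that $\phi$ takes
an even value on each orbit of odd length. Then the multiplicity $m$ of $\chi$
in $\phi$ is even.
\end{lem}

\begin{proof}
Composition with $\tau$ preserves the form $[\cdot,\cdot]$, permutes $\IBr(G)$
by (a), and fixes $\chi$. So it fixes the corresponding member $\Phi_\chi$ of the
dual basis. The summand in
\[
|G|\,m=\sum_{g\in G^\circ}\phi(g)\,\Phi_\chi(g^{-1})
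\]
is therefore constant on each orbit of $\tau$. Every orbit contributes an even
algebraic integer, because either its length or the value of $\phi$ on it is
even. Hence $|G|\,m$ is even, and so is $m$.
\end{proof}

Let $\UB$ be a simple symplectic $\F G$-module. By the theorems of Schur and
Wedderburn, $\D=\End_{\F G}(\UB)$ is a finite field. Taking adjoints,
$\form{cx}{y}=\form{x}{c^*y}$, defines an automorphism $c\mapsto c^*$ of $\D$
with $c^{**}=c$.

\begin{lem}\label{adj}
If $|G|$ is odd, then every $d\in\D$ with $d^*=d$ has the form $c^*c$ for some
$c\in\D$.
\end{lem}

\begin{proof}
The norm of a quadratic extension of finite fields is surjective, so it is enough
to show that $*$ is not the identity. Suppose that it is. Then every element of
$\End_{\E G}(\UB^{\E})=\D\otimes_{\F}\E$ is self-adjoint for the extended form.
By (c) we can write $\UB^{\E}=\WB\oplus\WB'$ with $\WB$ simple. The projection
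onto $\WB$ along $\WB'$ is self-adjoint, so $\WB$ is perpendicular to $\WB'$ and
is itself symplectic. Its Brauer character $\chi$ thus satisfies
$\chi(g^{-1})=\chi(g)$, and $\chi(1)=\dim_{\E}\WB$ is even.

Apply Lemma \ref{count} with $r=1$ and $\phi=\chi$. As $|G|$ is odd, $\{1\}$ is
the only orbit of odd length. We find that $\chi$ has even multiplicity in
itself, which is absurd.
\end{proof}

\section{Proof of Theorem A}

Let $\F$, $G$ and $\B$ satisfy the hypotheses of Theorem A, and let $\phi$ be the
Brauer character of $\B$.

\begin{lem}\label{even}
Each self-dual simple $\F G$-module $\UB$ has even multiplicity as a composition
factor of $\B$.
\end{lem}

\begin{proof}
Let $\chi$ be the Brauer character of a simple summand of $\UB^{\E}$. The dual of
that summand also occurs in $\UB^{\E}$, so by (c) there is a power $r$ of $q$
with $\chi(g^{-1})=\chi(g^r)$ for all $g\in G^\circ$. In other words, $\chi$ is
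constant on the orbits of $\tau\colon g\mapsto g^{-r}$. So is $\phi$, by (a),
since $\B$ is a self-dual $\F G$-module.

Let $g$ lie in an orbit of odd length $n$. Then $g=\tau^n(g)=g^{-r^n}$, that is,
$g^{-1}=g^{r^n}$. By hypothesis $\B$ has a self-perpendicular
$\F\langle g\rangle$-submodule $\TB$, with Brauer character $\alpha$ say. Since
$\B/\TB\cong\widehat{\TB}$ by \eqref{dual}, fact (a) gives
\begin{equation}\label{twice}
\phi(g)=\alpha(g)+\alpha(g^{-1})=\alpha(g)+\alpha(g^{r^n})=2\alpha(g).
\end{equation}
By Lemma \ref{count} the multiplicity of $\chi$ in $\phi$ is even, and by (c)
this is the multiplicity of $\UB$ in $\B$.
\end{proof}

Now choose a maximal isotropic $\F G$-submodule $\SB$ of $\B$, and put
$\AB=\SB^\perp/\SB$. We must show that $\AB=0$. The maximality of $\SB$ makes
$\AB$ anisotropic. For each submodule $\VB$ of $\AB$ the isotropic submodule
$\VB\cap\VB^\perp$ is therefore zero, and $\AB=\VB\oplus\VB^\perp$. So $\AB$ is
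semisimple and all its submodules are symplectic.

Suppose that $\AB$ has a simple submodule $\UB$. Being symplectic, $\UB$ is
self-dual, so it occurs equally often in $\SB$ and in
$\B/\SB^\perp\cong\widehat{\SB}$. By Lemma \ref{even} its multiplicity in $\AB$
is even. Hence there is an injective $\F G$-homomorphism $f$ from $\UB$ to its
complement $\UB^\perp$ in $\AB$.

The form $\form{fx}{fy}$ on $\UB$ is $G$-invariant, so it equals $\form{dx}{y}$
for some $d\in\D=\End_{\F G}(\UB)$. It is also alternating, which gives
$\form{dx}{y}=-\form{dy}{x}=\form{x}{dy}$, that is, $d^*=d$. By Lemma \ref{adj}
there is a $c\in\D$ with $c^*c=-d$. Then for all $x,y\in\UB$,
\[
\form{cx+fx}{cy+fy}=\form{c^*c\,x}{y}+\form{dx}{y}=0 .
\]
Thus $\{cx+fx\mid x\in\UB\}$ is a non-zero isotropic submodule of the anisotropic
module $\AB$. This contradiction shows that $\AB=0$. So $\SB=\SB^\perp$, and
Theorem A is proved. \qed

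\begin{rem}
The argument does not use that $p$ is odd, and the cyclic subgroups enter only
through \eqref{twice}. It therefore proves the following for every finite field
$\F$ and every group $G$ of odd order. A symplectic $\F G$-module with Brauer
character $\phi$ is hyperbolic if and only if $\phi(g)$ is even for each
$g\in G^\circ$ such that $g^{-1}=g^{q^j}$ for some $j\ge0$. This may be compared
with the criteria by characteristic polynomials in \cite{JF11,JF14}.
\end{rem}

\end{document}
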